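\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{question*}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\C}{\mathbf{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}

\title{Recognizing the projections of\\ lattices in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
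\maketitle

\begin{abstract}
Let $\Gamma\leq\Aut(T_1)\times\Aut(T_2)$ be an irreducible lattice that is simply transitive on the vertices of a product of trees of degrees $d_1$ and $d_2$, and let $H_1$ be the closure of its projection on $\Aut(T_1)$. Radu gave an algorithm identifying $H_1$ when $d_1\geq6$ is even and the local action on $T_1$ contains $\Alt(d_1)$. We remove the parity condition: for every $d_1\geq6$, the group $H_1$ can be read off in polynomial time from one linear system over $\F$. We then prove that the condition on the local action cannot be removed. For every $d_1\geq 6$ there is a fixed group $H$ such that no algorithm decides whether $H_1$ is isomorphic to $H$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $T_1$ and $T_2$ be regular trees of degrees $d_1,d_2\geq3$. A \textbf{$(d_1,d_2)$-group} is a subgroup $\Gamma\leq\Aut(T_1)\times\Aut(T_2)$ that is simply transitive on the vertices of $T_1\times T_2$. It is specified by a finite list of squares, called its \textbf{datum}. We write $H_1$ and $H_2$ for the closures of its two projections. The lattice $\Gamma$ is \textbf{irreducible} when they are non-discrete.

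Burger and Mozes \cite{BM1,BM2} showed that the groups $H_t$ govern the normal subgroups of $\Gamma$, and Burger, Mozes and Zimmer \cite{BMZ} asked which groups occur in this way. We study the effective form of their question.

\begin{question*}
Can the group $H_1$ be determined from the datum of an irreducible $(d_1,d_2)$-group?
\end{question*}

Suppose that $d_1\geq6$ and that the local action of $\Gamma$ on $T_1$ contains $\Alt(d_1)$. Irreducibility can then be tested on a ball of radius $2$ \cite[\S3.3]{BM1}, and the possible groups $H_1$ form an explicit infinite list \cite{Radu1}. Radu's algorithm \cite[Theorem~I(ii)]{Radu2} finds $H_1$ in this list when $d_1$ is even. The odd case is left aside in \cite[\S4.3]{Radu2}, since the invariants used there no longer separate the groups in the list. Later work has provided new irreducibility criteria \cite{Caprace,CV}, but to our knowledge the identification of $H_1$ has not been taken further. Our first result covers all degrees $d_1\geq 6$.

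\begin{maintheorem}\label{main:algo}
Let $\Gamma$ be an irreducible $(d_1,d_2)$-group with $d_1\geq6$ whose local action on $T_1$ contains $\Alt(d_1)$. Then the conjugacy class of $H_1$ in $\Aut(T_1)$ can be computed from the datum of $\Gamma$ with $O(d_1d_2(d_1+d_2)^2)$ operations in $\F$.
\end{maintheorem}

The procedure is stated in Theorem~\ref{thm:precise}. Its ingredients come from \cite[\S4]{Radu2}: our operator $M$ is the adjacency operator of Radu's labelled graph, and our linear system is a form of his system $(**)$. The new point is to characterize the parameter of $H_1$ by an extension property of sign characters, which does not involve the parity of $d_1$.

Radu constructed a virtually simple $(2n,2n+1)$-group $\Gamma_{2n,2n+1}$ for each $n\geq2$, and found its projection on the tree of even degree for $n\geq3$ \cite[Theorem~5.7]{Radu2}. We can now find the other one. The notation is recalled in \S\ref{sec:class}.

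\begin{maincorollary}\label{main:example}
For $n\geq3$, the closure of the projection of $\Gamma_{2n,2n+1}$ on the $(2n+1)$-regular tree is $G_{(i)}(X,X)^*$ for some legal coloring $i$, where $X=\{3,4\}$ if $n$ is even and $X=\{0,2,4\}$ if $n$ is odd.
\end{maincorollary}

One would next like to dispense with the hypothesis on the local action. This is impossible in every degree covered by Theorem~\ref{main:algo}, even if the algorithm is allowed to be slow and only has to recognize a single group.

\begin{maintheorem}\label{main:undecidable}
Let $d\geq6$ and let $T$ be the $d$-regular tree. There exist a closed subgroup $H\leq\Aut(T)$ and a computable sequence of data of irreducible $(d,d_2)$-groups $\Gamma_n$, with $d_2$ depending on $n$, such that the groups $H^{(n)}=\overline{\proj_1(\Gamma_n)}$ have the following properties.
\begin{enumerate}[(i)]
\item For each $n$, either $H^{(n)}=H$, or $H^{(n)}$ has strictly more subgroups of index $2$ than $H$.
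\item The set of all $n$ with $H^{(n)}=H$ is not recursive.
\end{enumerate}
If $d\geq12$ is a multiple of $4$, the local actions on $T$ can be chosen transitive.
\end{maintheorem}

Thus no algorithm decides whether $H_1$ is conjugate to $H$, or isomorphic to $H$ as a topological or as an abstract group. The number of subgroups of index $2$ in $H_1$ is not computable either.

For the proof we attach a group $H(I)\leq\Aut(T)$ to a closed ideal $I$ of a ring of non-commutative power series, and we let $I$ simulate a Turing machine. We use the Magnus representation of a free group and Post's encoding of machines by relations \cite{Post}. Turning relations into generators of a subgroup is an idea of Mihailova \cite{Mihailova}, and undecidable questions about profinite closures go back to Slobodskoi \cite{Slobodskoi}, see also \cite{BW}. The passage from automata to lattices is due to Glasner and Mozes \cite{GM}. Affine automata with constant coefficients appear in this context in \cite{SS,CV}; our coefficients depend on the path followed in the tree.

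Two cases are not settled here. We do not treat the degrees $d_1\leq5$, and we do not know whether $H_1$ can be identified for all $2$-transitive, or all primitive, local actions.

\section{The groups with alternating or symmetric local action}\label{sec:class}

Let $T$ be the $d$-regular tree, with its vertices divided into types $0$ and $1$. We write $S(u,r)$ for the sphere of radius $r$ around $u$. For $G\leq\Aut(T)$, we write $G(u)$ for the stabilizer of $u$ and $G^+$ for the type-preserving subgroup.

A \textbf{legal coloring} is a map $i\colon V(T)\to\{1,\dots,d\}$ that is bijective on every $S(u,1)$. For $g\in\Aut(T)$, let $\theta_g(u)\in\F$ be the parity of the permutation $i\circ g\circ(i|_{S(u,1)})^{-1}$. Given a non-empty finite set $X\subset\mathbf{Z}_{\geq0}$, put
\[
c_g(u)=\sum_{r\in X}\ \sum_{w\in S(u,r)}\theta_g(w).
\]
Since parity is multiplicative, we have
\begin{equation}\label{eq:cocycle}
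c_{gh}(u)=c_g(hu)+c_h(u).
\end{equation}
The group $G_{(i)}(X^*,X^*)$ consists of those $g$ for which $c_g$ is constant on each type. We denote the two values by $c_0(g)$ and $c_1(g)$. This group has the subgroups
\begin{align*}
G_{(i)}(X,X)&=\{g\mid c_0(g)=c_1(g)=0\},\\
G_{(i)}(X,X)^*&=\{g\mid c_0(g)=c_1(g)\},\\
G'_{(i)}(X,X)^*&=\{g\mid c_0(g)=c_1(g)\iff g\in\Aut(T)^+\}.
\end{align*}
We call these \textbf{the four groups attached to $X$}.

\begin{theorem}[Radu; {\cite{Radu1}, see \cite[Theorems~2.2 and~2.3]{Radu2}}]\label{thm:Radu}
Let $d\geq6$.
\begin{enumerate}[(i)]
\item The group $G_{(i)}(X,X)^+$ is infinite and simple. Its index in $G_{(i)}(X,X)$, $G_{(i)}(X,X)^*$, $G'_{(i)}(X,X)^*$ and $G_{(i)}(X^*,X^*)$ is $2$, $4$, $4$ and $8$ respectively.
\item A closed, non-discrete, vertex-transitive subgroup of $\Aut(T)$ whose local action contains $\Alt(d)$ is either $\Aut(T)$, or one of the four groups attached to some $X$, for some legal coloring $i$. For a fixed $i$, all these groups are pairwise non-conjugate.
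\end{enumerate}
\end{theorem}

Fix a vertex $v$ of type $0$, and put $s_r(g)=\sum_{w\in S(v,r)}\theta_g(w)$ for $g\in\Aut(T)(v)$. Each $s_r$ is a continuous homomorphism to $\F$.

\begin{lemma}[{\cite[Lemmas~4.1 and~4.2]{Radu2}}]\label{lem:signs}
The maps $s_r$ do not change if the restrictions of $i$ are replaced by arbitrary bijections $S(u,1)\to\{1,\dots,d\}$. If $k=\max X$, then $(s_0,\dots,s_{k-1})$ maps $G_{(i)}(X,X)^+(v)$ onto $\F^k$.
\end{lemma}

It is convenient to replace the set $X$ by a polynomial. Let $\Delta$ be the adjacency operator on functions $V(T)\to\F$. Summation over spheres of radius $r$ is the operator $p_r(\Delta)$, where $p_r\in\F[t]$ is given by
\[
p_0=1,\qquad p_1=t,\qquad p_2=t^2-d,\qquad p_{r+1}=tp_r-(d-1)p_{r-1}\quad(r\geq2).
\]
As $p_r$ has degree $r$, the map $X\mapsto f_X=\sum_{r\in X}p_r$ is a bijection onto the non-zero polynomials, and $\deg f_X=\max X$. For $f\in\F[t]$ we define
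\[
\chi_f\colon\Aut(T)(v)\to\F,\qquad \chi_f(g)=(f(\Delta)\theta_g)(v).
\]
This homomorphism depends linearly on $f$, and $\chi_{f_X}=\sum_{r\in X}s_r$.

\section{Data and sections}\label{sec:data}

A \textbf{$(d_1,d_2)$-datum} consists of sets $A$ and $B$ of sizes $d_1$ and $d_2$, each with an involution $x\mapsto x^{-1}$ (fixed points are allowed), and a set $R\subset A\times B\times A\times B$ of squares. We require that every pair in $A\times B$ is the beginning of exactly one square, and that $R$ is invariant under
\[
(a,b,a',b')\mapsto(a',b',a,b)\quad\text{and}\quad(a,b,a',b')\mapsto(a'^{-1},b^{-1},a^{-1},b'^{-1}).
\]
By \cite[\S3.1 and \S4.1]{Radu2}, the $(d_1,d_2)$-groups are the groups
\[
\Gamma=\langle A\cup B\mid xx^{-1}\ (x\in A\cup B),\ \ aba'b'\ ((a,b,a',b')\in R)\rangle.
\]
The tree $T_1$ is the Cayley graph of $\langle A\rangle$, and $\langle B\rangle$ is the stabilizer $\Gamma(v_1)$ of its base vertex $v_1$. For $a\in A$ and $b\in B$ there are unique $b(a)\in A$ and $b_a\in B$ such that
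\begin{equation}\label{eq:section}
ba=b(a)\,b_a,
\end{equation}
and these relations are equivalent to the squares. We call $b_a$ the \textbf{section} of $b$ at $a$. Iterating, we get $bw=b(w)b_w$ with $b(w)\in\langle A\rangle$ and $b_w\in B$ for all $w\in\langle A\rangle$.

We will also need to go in the other direction. Let $W$ be the free product of $d$ groups of order $2$, with set of generators $A$. It acts by left multiplication on its Cayley tree $T$, whose base vertex we denote by $o$. Any $g\in\Aut(T)(o)$ permutes the set $A$ of neighbors of $o$, and its section at $a\in A$ is $g_a=g(a)\,g\,a\in\Aut(T)(o)$. The following is a variant of the construction in \cite{GM}.

\begin{lemma}\label{lem:GM}
Let $B_+\subset\Aut(T)(o)$ be a finite set with at least two elements that is closed under taking sections. Then there is a $(d,2|B_+|)$-group $\Gamma$ with $T_1=T$ and $\proj_1(\Gamma)=\langle W,B_+\rangle$. Its datum is given explicitly by the maps $(g,a)\mapsto g(a)$ and $(g,a)\mapsto g_a$.
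\end{lemma}

\begin{proof}
Let $B$ consist of the elements $g\in B_+$ and of formal inverses $\bar g$. Let $R$ consist of the quadruples $(g(a),g,a,\overline{g_a})$ and $(a,\overline{g_a},g(a),g)$, for $g\in B_+$ and $a\in A$. Since the letters are involutions, we have $g_a(a)=g(a)$ and $(g_a)_a=g$. This gives the invariance of $R$. The maps $a\mapsto g(a)$ and $g\mapsto g_a$ are bijections, so every pair in $A\times B$ begins exactly one square. Hence we have a datum. Its relations hold in $\Aut(T)$, so the associated group $\Gamma$ acts on $T$. In this action $\langle B\rangle$ fixes $o$ and $\langle A\rangle$ acts as $W$, so it is the action on $T_1$.
\end{proof}

\section{Computing the projection in every degree}

\subsection{An extension criterion}

\begin{proposition}\label{prop:extension}
Let $d\geq6$, and let $H$ be a vertex-transitive group whose local action contains $\Alt(d)$ and which is one of the four groups attached to $X$.
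\begin{enumerate}[(i)]
\item A homomorphism $H^+\to\F$ is determined by its restriction to $H(v)$.
\item Among the non-zero polynomials $f$ such that $\chi_f|_{H(v)}$ extends to a homomorphism $H^+\to\F$, the polynomial $f_X$ is the only one of least degree. Its extension is $c_0$.
\item For $g\in H\setminus H^+$ and $h\in H^+$ we have $c_0(ghg^{-1})=c_1(h)$. Moreover:
\[
\begin{array}{l|l|c}
H&\text{restrictions to }H(v)&c_0(g^2)\\ \hline
G_{(i)}(X,X)&c_0=c_1=0&\\
G_{(i)}(X^*,X^*)&0\neq c_0\neq c_1&\\
G_{(i)}(X,X)^*&c_0=c_1\neq0&0\\
G'_{(i)}(X,X)^*&c_0=c_1\neq0&1
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\psi\colon H^+\to\F$ vanish on $H(v)$, and let $w$ be a neighbor of $v$. The local action is primitive, so $H(v)\cap H(w)$ is a maximal subgroup of $H(w)$, of index $d>2$. It lies in $\ker\psi$, hence so does $H(w)$. The two stabilizers generate $H^+$, so $\psi=0$.

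(ii) By \eqref{eq:cocycle}, the maps $c_0$ and $c_1$ are homomorphisms on $H^+$, and $c_0$ extends $\chi_{f_X}$. Suppose that $\chi_f$ extends. The extension vanishes on the infinite simple group $G_{(i)}(X,X)^+$, so $\chi_f$ vanishes on $G_{(i)}(X,X)^+(v)$. By Lemma~\ref{lem:signs}, either $f=0$ or $\deg f\geq\deg f_X$. If the degrees are equal, we apply this to $f+f_X$ and obtain $f=f_X$.

(iii) Apply \eqref{eq:cocycle} to both sides of $(ghg^{-1})g=gh$ at a vertex of type $1$. This gives the first formula. We also get $c_0(g^2)=c_0(g)+c_1(g)$ from \eqref{eq:cocycle}, which gives the last column. The kernel of $(c_0,c_1)\colon H^+\to\F^2$ is $G_{(i)}(X,X)^+$. By Theorem~\ref{thm:Radu}(i), the image is trivial in the first row, is all of $\F^2$ in the second, and is the diagonal in the last two. By (i), each of $c_0$, $c_1$ and $c_0+c_1$ vanishes on $H(v)$ only if it vanishes on $H^+$.
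\end{proof}

\subsection{The linear system}

Let $\Gamma$ be a $(d_1,d_2)$-group, and take $T=T_1$ and $v=v_1$. For $b\in B$, let $\varepsilon(b)\in\F$ be the parity of the permutation $a\mapsto b(a)$ of $A$. Define an operator $M$ on $\F^B$ by
\[
(M\varphi)(b)=\sum_{a\in A}\varphi(b_a).
\]

\begin{lemma}\label{lem:hecke}
For all $f\in\F[t]$ and $b\in B$ we have $\chi_f(\proj_1(b))=(f(M)\varepsilon)(b)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:signs} we may compute $\chi_f$ with the labelling in which the neighbor $wa(v_1)$ of $w(v_1)$ has label $a$. The permutation induced by $b$ at $w(v_1)$ is then $a\mapsto b_w(a)$, so $\theta_b(w(v_1))=\varepsilon(b_w)$. The walks of length $k$ from $v_1$ correspond to the words of length $k$ in $A$. Therefore
\[
(\Delta^k\theta_b)(v_1)=\sum_{a_1,\dots,a_k\in A}\varepsilon(b_{a_1\cdots a_k})=(M^k\varepsilon)(b).\qedhere
\]
\end{proof}

Let $\Gamma^0$ be the subgroup of index $2$ of $\Gamma$ that preserves the types in $T_1$. Given a homomorphism $\chi\colon\Gamma(v_1)\to\F$, consider the following system in the unknowns $\alpha\in\F^A$ and $\beta\in\F^B$:
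\begin{equation}\label{eq:system}
\chi(b)+\beta(b_a)=\alpha(a)+\alpha(b(a))\qquad\text{for all }a\in A,\ b\in B.
\end{equation}

\begin{lemma}\label{lem:system}
The system \eqref{eq:system} has a solution if and only if $\chi$ extends to a homomorphism $\Gamma^0\to\F$. For each solution there is an extension $\psi$ such that
\[
\psi(aba^{-1})=\beta(b)\quad\text{and}\quad\psi(a^2)=\alpha(a)+\alpha(a^{-1})\qquad(a\in A,\ b\in B).
\]
\end{lemma}

\begin{proof}
If $\psi$ extends $\chi$, fix $a_0\in A$ and put $\alpha(a)=\psi(aa_0^{-1})$ and $\beta(b)=\psi(a_0ba_0^{-1})$. Then \eqref{eq:section} gives \eqref{eq:system}.

Conversely, let $(\alpha,\beta)$ be a solution. Write a relation \eqref{eq:section} as $ba=a'b'$, so that also $b^{-1}a'=ab'^{-1}$ and $b'a^{-1}=a'^{-1}b$. The equations for the pairs $(b,a)$ and $(b^{-1},a')$ give $\beta(b')=\beta(b'^{-1})$, and every element of $B$ occurs as $b'$. Let $\tau$ be the exchange of coordinates in $\F^2$, and define elements of $\F^2\rtimes\langle\tau\rangle$ by
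\[
\Theta(a)=(\alpha(a),\alpha(a^{-1}))\,\tau,\qquad\Theta(b)=(\chi(b),\beta(b)).
\]
The relations $xx^{-1}=1$ are respected. The two coordinates of the equality $\Theta(b)\Theta(a)=\Theta(a')\Theta(b')$ are the equations \eqref{eq:system} for $(b,a)$ and for $(b',a^{-1})$. So $\Theta$ is a homomorphism on $\Gamma$. It maps $\Gamma^0$ into $\F^2$, and its first coordinate is the required $\psi$.
\end{proof}

\begin{theorem}[Theorem~\ref{main:algo}]\label{thm:precise}
Let $\Gamma$ be as in Theorem~\ref{main:algo}. There is a unique non-zero $f\in\F[t]$ of least degree such that \eqref{eq:system} has a solution for $\chi=f(M)\varepsilon$, and $\deg f\leq d_2$. Write $f=f_X$, and choose any solution $(\alpha,\beta)$ and any $a\in A$. Then, for some legal coloring $i$,
\[
H_1=\begin{cases}
G_{(i)}(X,X)&\text{if }\chi=0,\\
G_{(i)}(X^*,X^*)&\text{if }\beta\neq\chi,\\
G_{(i)}(X,X)^*&\text{if }\beta=\chi\neq0\text{ and }\alpha(a)=\alpha(a^{-1}),\\
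G'_{(i)}(X,X)^*&\text{if }\beta=\chi\neq0\text{ and }\alpha(a)\neq\alpha(a^{-1}).
\end{cases}
\]
All of this can be computed with $O(d_1d_2(d_1+d_2)^2)$ operations in $\F$.
\end{theorem}

\begin{proof}
The vectors $\varepsilon,M\varepsilon,\dots,M^{d_2}\varepsilon$ are linearly dependent, so $q(M)\varepsilon=0$ for some non-zero $q$ of degree at most $d_2$. For this $q$ the system has the zero solution. The image of $\Gamma(v_1)$ is dense in $H_1(v_1)$, so $\chi_q$ vanishes on $H_1(v_1)$ by Lemma~\ref{lem:hecke}. Hence $H_1\neq\Aut(T_1)$ by Lemma~\ref{lem:signs}, and Theorem~\ref{thm:Radu} shows that $H_1$ is one of the four groups attached to some set.

Let $f$ be any polynomial, and let $\psi\colon\Gamma^0\to\F$ be a homomorphism extending $\chi_f\circ\proj_1$. The kernel of $\proj_1$ lies in $\Gamma(v_1)$, so $\psi$ factors through the dense subgroup $\proj_1(\Gamma^0)$ of $H_1^+$. It is continuous there, because it agrees with $\chi_f$ on the open subgroup fixing $v_1$. It therefore extends continuously to $H_1^+$, and the extension agrees with $\chi_f$ on $H_1(v_1)$. Conversely, an extension of $\chi_f$ to $H_1^+$ gives one to $\Gamma^0$.

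By Lemmas~\ref{lem:hecke} and~\ref{lem:system}, the system is thus solvable for $f(M)\varepsilon$ exactly when $\chi_f|_{H_1(v_1)}$ extends to $H_1^+$. Proposition~\ref{prop:extension}(ii) shows that the least such $f\neq0$ is unique and that $H_1$ is attached to the set $X$ with $f=f_X$. By Proposition~\ref{prop:extension}(i), the homomorphism $\psi$ coming from any solution is $c_0\circ\proj_1$. Omitting $\proj_1$, we obtain
\[
\chi(b)=c_0(b),\qquad\beta(b)=c_0(aba^{-1})=c_1(b),\qquad\alpha(a)+\alpha(a^{-1})=c_0(a^2).
\]
The four cases are now the four rows of Proposition~\ref{prop:extension}(iii).

Finally, the vectors $M^k\varepsilon$ with $k\leq d_2$ are obtained with $O(d_1d_2^2)$ operations. If the coefficients of $f$ are treated as unknowns, then \eqref{eq:system} is a homogeneous linear system with $d_1d_2$ equations and $d_1+2d_2+1$ unknowns. Gaussian elimination finds the solution with $f\neq0$ of least degree within the stated bound, and $X$ follows by a triangular change of basis.
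\end{proof}

\subsection{An example in odd degree}

For $n\geq3$, the group $\Gamma_{2n,2n+1}$ of \cite[\S5.3]{Radu2} is generated by involutions $A_1,\dots,A_{2n}$ and $B_1,\dots,B_{2n+1}$. Its squares are
\begin{gather*}
A_1B_1A_1B_1,\ \ A_1B_2A_1B_2,\ \ A_1B_3A_2B_3,\ \ A_2B_1A_2B_1,\ \ A_2B_2A_3B_2,\ \ A_3B_1A_3B_3,\\
A_1B_4A_1B_4,\ \ A_1B_5A_4B_5,\ \ A_2B_4A_3B_5,\ \ A_4B_1A_4B_2,\ \ A_4B_3A_4B_4,\\
A_{2k}B_{2k+1}A_1B_{2k},\ \ A_{2k-1}B_{2k}A_{2k-1}B_1,\ \ A_{2k-1}B_{2k+1}A_2B_{2k+1}\quad(3\leq k\leq n),
\end{gather*}
together with $A_jB_lA_jB_l$ for all remaining pairs. It is irreducible, and its local action on $T_2$ is $\Sym(2n+1)$ \cite[Theorem~5.7]{Radu2}.

\begin{proof}[Proof of Corollary~\ref{main:example}]
We apply Theorem~\ref{thm:precise} with the roles of $A$ and $B$ exchanged. Consider the functions $\varphi=(\varphi_1,\dots,\varphi_6)$ on $A$ with value $\varphi_j$ at $A_j$ for $j\leq4$, value $\varphi_5$ at all $A_{2k-1}$ and value $\varphi_6$ at all $A_{2k}$, for $k\geq3$. From the squares we read that $\varepsilon=(n,1,0,0,1,1)$ and
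\[
M\varphi=(\varphi_1+\varphi_2+\varphi_4,\ \ \varphi_1+(n+1)\varphi_2+\varphi_3+n\varphi_5,\ \ \varphi_2,\ \ \varphi_1,\ \ \varphi_2,\ \ \varphi_6).
\]
A square $A_jB_lA_mB_l$ yields the equations $\chi(A_j)=\beta(A_m)$ and $\chi(A_m)=\beta(A_j)$. These force $\chi_1=\chi_2=\chi_4=\beta(A_1)$ and $\chi_1=\chi_3=\chi_5=\beta(A_2)$. Conversely, if $\chi_1=\dots=\chi_5$, we get a solution by taking $\beta=\chi$, $\alpha(B_{2k+1})=\chi_1+\chi_6$ for $k\geq3$, and $\alpha=0$ elsewhere. The first five coordinates of the vectors $M^k\varepsilon$ are:
\[
\begin{array}{c|ccccc}
&\varepsilon&M\varepsilon&M^2\varepsilon&M^3\varepsilon&M^4\varepsilon\\ \hline
n\text{ even}&01001&11101&01111&00101&01000\\
n\text{ odd}&11001&00111&10000&11010&11111
\end{array}
\]
In each row, the first four vectors and $11111$ are linearly independent. Hence $f=t^4+t^3+t^2+t$ if $n$ is even and $f=t^4$ if $n$ is odd. In both cases $\chi_1=1$, so $\beta=\chi\neq0$. All generators are involutions, so we are in the third case of the theorem. In odd degree we have $p_2=t^2+1$, $p_3=t^3+t$ and $p_4=t^4+t^2$, so $f$ equals $p_3+p_4$ or $p_0+p_2+p_4$ respectively.
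\end{proof}

\section{Projections that cannot be recognized}

Fix $d\geq6$, and let $W$, $A$, $T$ and $o$ be as in \S\ref{sec:data}. We name four of the letters of $A$ as $s_e$, with $e\in\F^2$. Among the other letters we choose two disjoint non-empty subsets $A_x$ and $A_y$.

Let $\RR=\F\langle\!\langle\xi,\eta\rangle\!\rangle$ be the compact ring of power series in two non-commuting variables, and let $\mm$ be the ideal of series without constant term. Every $r\in\RR$ has a unique expression
\begin{equation}\label{eq:fox}
r=r(0)+r'\xi+r''\eta\qquad(r(0)\in\F,\ r',r''\in\RR).
\end{equation}

\subsection{Affine automorphisms of the tree}

Consider a word in $A$, not necessarily reduced. Its \textbf{shape} $\omega$ is obtained by replacing each $s_e$ with the symbol $s$. Let $E_\omega$ be the space of $\F$-valued functions on the set of positions of $s$ in $\omega$. The subscripts $e$ form an element of $E_\omega^2$, the \textbf{content} of the word.

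Let $n_x(j,k)$ be the number of letters from $A_x$ between positions $j$ and $k$, and define $n_y(j,k)$ in the same way. For $\varphi\in E_\omega$, put
\[
(\xi\varphi)(k)=\sum_{j<k}n_x(j,k)\varphi(j),\qquad(\eta\varphi)(k)=\sum_{j<k}n_y(j,k)\varphi(j).
\]
These operators are strictly triangular, so $E_\omega$ is an $\RR$-module. It has three distinguished elements: the constant function $\mathbf1$, and the functions $\ell_x$ and $\ell_y$ counting modulo $2$ the letters from $A_x$ and $A_y$ that precede a position. Let $\NN$ be the compact module
\[
\NN=\RR\mathbf1+\RR\ell_x+\RR\ell_y\subset\textstyle\prod_\omega E_\omega.
\]
For $\nu\in\NN^2$ and $\lambda\in1+M_2(\mm)$, let $[\nu,\lambda]$ be the transformation of words that keeps the shape and changes the content $\varphi$ to $\lambda\varphi+\nu$. We call $\lambda$ its \textbf{linear part}. We say that it has \textbf{degree at most $n$} if the entries of $\lambda$, and the six coefficients in some expression of $\nu$, are polynomials of degree at most $n$.

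\begin{lemma}\label{lem:affine}
\begin{enumerate}[(i)]
\item The transformations $[\nu,\lambda]$ induce a continuous faithful action of $\NN^2\rtimes(1+M_2(\mm))$ on $T$, fixing $o$.
\item Each section of $[\nu,\lambda]$ has the form $[\tilde\nu,\lambda]$. If $[\nu,\lambda]$ has degree at most $n$, then so do its sections, and they can be computed.
\item Let $\lambda=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ with $r\in\mm^2$. Then $[0,\lambda]$ fixes each $a\in A$, and its sections have the form $[\tilde\nu,\lambda]$ with $\tilde\nu\in\mm\NN^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The transformations form a group and commute with taking prefixes. To see that they act on $T$, it suffices to check that they commute with cancelling two equal consecutive letters. If these letters are not of the form $s_e$, all our counts are unchanged modulo $2$. Otherwise, let $j$ and $j+1$ be their positions. The subspace $\{\varphi\mid\varphi(j)=\varphi(j+1)\}$ of $E_\omega$ contains $\mathbf1,\ell_x,\ell_y$ and is invariant under $\xi$ and $\eta$. On this subspace, deleting the two positions commutes with $\xi$ and $\eta$, because their contributions cancel. It also preserves the three distinguished elements. So we have an action on $T$. It is continuous because $\mm^n$ annihilates $E_\omega$ when $\omega$ has length at most $n$.

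A word is determined by the walk it traces from $o$. So if $[\nu,\lambda]$ is trivial on $T$, then it fixes every word. Hence $\nu=0$ and the entries of $\lambda-1$ annihilate every $E_\omega$. Now let $r\in\mm$ be non-zero, and choose a monomial of least degree $k$ in $r$. Take $\omega=sx_1s\cdots x_ks$, where the letters $x_j\in A_x\cup A_y$ spell this monomial from right to left. Consider the matrix coefficient on $E_\omega$ from the first position to the last. It is $1$ for the chosen monomial and $0$ for every other monomial of degree at least $k$. So $r$ acts non-trivially, and we conclude that $\lambda=1$.

(ii) We compare the shapes $\omega$ and $a\omega$. If $a$ is not of the form $s_e$, then $E_{a\omega}=E_\omega$ as modules. The distinguished elements are unchanged, except that $\mathbf1$ is added to $\ell_x$ if $a\in A_x$, and to $\ell_y$ if $a\in A_y$. The claim follows in this case.

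For $a=s_e$ we have $E_{s\omega}=\F\delta\oplus E_\omega$, where $\delta$ is the indicator of the first position and $E_\omega$ is a submodule. The distinguished elements of $E_{s\omega}$ are $\delta+\mathbf1$, $\ell_x$ and $\ell_y$. Since $\xi\delta=\ell_x$ and $\eta\delta=\ell_y$, we have
\begin{equation}\label{eq:delta}
r\delta=r(0)\delta+r'\ell_x+r''\ell_y
\end{equation}
in the notation of \eqref{eq:fox}. The content $e\delta+\varphi$ is sent to $\lambda\varphi+\lambda(e\delta)+\nu$. By \eqref{eq:delta}, the component of this in $E_\omega^2$ is $\lambda\varphi+\tilde\nu$, where $\tilde\nu\in\NN^2$ is independent of $\omega$ and $\varphi$ and satisfies the degree bound.

(iii) By the above, $\tilde\nu$ is $0$ or $(r'\ell_x+r''\ell_y,0)$, and here $r',r''\in\mm$.
\end{proof}

\subsection{The group attached to an ideal}

Let $\Phi$ be the closure of the subgroup $\langle1+\xi,1+\eta\rangle$ of $\RR^\times$. For a closed two-sided ideal $I\subset\mm^2$ of $\RR$, put
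\[
\Lambda(I)=\left\{\begin{pmatrix}u&r\\0&u'\end{pmatrix}\ \middle|\ u,u'\in\Phi,\ r\in I\right\},\qquad
G(I)=\NN^2\rtimes\Lambda(I),\qquad H(I)=W\cdot G(I).
\]
By Lemma~\ref{lem:affine}, $G(I)$ is an infinite pro-$2$ subgroup of $\Aut(T)(o)$ that is closed under sections. Hence $H(I)$ is a closed non-discrete subgroup of $\Aut(T)$, in which the stabilizer of $o$ is $G(I)$. Sections preserve the linear part, so $w[\nu,\lambda]\mapsto\lambda$ is a homomorphism on $H(I)$. Therefore
\begin{equation}\label{eq:split}
H(I)=K\rtimes\Lambda(I),\qquad\text{where }K=W\cdot\NN^2\text{ does not depend on }I.
\end{equation}

\begin{proposition}\label{prop:realize}
Let $I$ be the closed ideal generated by polynomials $r_1,\dots,r_k\in\mm^2$. From these polynomials one can compute the datum of an irreducible $(d,d_2)$-group $\Gamma$ with $\overline{\proj_1(\Gamma)}=H(I)$. Moreover, $G(I)$ is topologically finitely generated.
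\end{proposition}

\begin{proof}
Let $n\geq1$ bound the degrees of the $r_j$. Let $B_+$ be the set of all $[\nu,\lambda]$ of degree at most $n$ whose linear part is one of
\[
1,\quad\diag(u,1),\quad\diag(1,u)\quad(u=1+\xi,\ 1+\eta),\qquad\begin{pmatrix}1&r_j\\0&1\end{pmatrix}\quad(1\leq j\leq k).
\]
This set is finite and closed under sections. By Lemma~\ref{lem:affine}(ii), its elements are given as the states of an explicit finite automaton. Minimizing that automaton tells us which states are equal, so the datum of Lemma~\ref{lem:GM} is computable.

The closure of $\langle B_+\rangle$ contains the diagonal group $\Lambda(0)=\Phi\times\Phi$. Conjugation by $\diag(u,u')$ sends the upper right entry $r_j$ to $ur_ju'^{-1}$, and the translation $(\nu_1,\nu_2)$ to $(u\nu_1,u'\nu_2)$. The $\F$-span of $\Phi$ is dense in $\RR$, so $\langle B_+\rangle$ is dense in $G(I)$. Hence $\langle W,B_+\rangle$ is dense in $H(I)$. This group is non-discrete, so the lattice is irreducible.
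\end{proof}

\subsection{Counting subgroups of index $2$}

In this subsection, all ideals are closed, contained in $\mm^2$ and generated by finitely many polynomials. For such an ideal put
\[
I^\circ=\xi I+\eta I+I\xi+I\eta=\mm I+I\mm.
\]
This is a closed subspace of finite codimension in $I$.

\begin{proposition}\label{prop:hom}
There is an integer $\kappa$, independent of $I$, such that the space of all homomorphisms $H(I)\to\F$ has dimension $\kappa+\dim I/I^\circ$.
\end{proposition}

\begin{proof}
A subgroup of finite index in a topologically finitely generated pro-$2$ group is open \cite[Theorem~1.17]{DDMS}. Applying this to $G(I)$, we see that all homomorphisms $H(I)\to\F$ are continuous. Writing $\Hom$ for continuous homomorphisms, we deduce from \eqref{eq:split} that
\[
\Hom(H(I),\F)=\Hom(K,\F)^{\Lambda(I)}\times\Hom(\Lambda(0),\F)\times\Hom(I,\F)^{\Lambda(0)}.
\]
A character of $I$ is invariant under multiplication by $1+\xi$ and $1+\eta$ on both sides if and only if it vanishes on $I^\circ$. So the last factor has dimension $\dim I/I^\circ$.

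We claim that the first factor equals $\Hom(K,\F)^{\Lambda(0)}$. Let $\psi\colon K\to\F$ be invariant under $\Lambda(0)$. Then $\psi$ vanishes on $\xi\NN^2+\eta\NN^2=\mm\NN^2$. Let $\lambda=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$ with $r\in I$. For $\nu\in\NN^2$ we have $\lambda\nu-\nu\in\mm\NN^2$. For $a\in A$, Lemma~\ref{lem:affine}(iii) gives
\[
[0,\lambda]\,a\,[0,\lambda]^{-1}=a\,[\tilde\nu,1]\quad\text{with }\tilde\nu\in\mm\NN^2.
\]
As $A$ and $\NN^2$ generate $K$, the character $\psi$ is invariant under $\lambda$. This proves the claim.

We may therefore take $\kappa=\dim\Hom(H(0),\F)$. It is finite because $H(0)$ is topologically finitely generated.
\end{proof}

For a monomial $w\in\mm^2$, let $I_w$ be the closed ideal generated by $I$ and $w$.

\begin{lemma}\label{lem:nakayama}
Given $I$, there is $n_0\geq2$ such that $\dim I_w/I_w^\circ>\dim I/I^\circ$ for every monomial $w\notin I$ of degree at least $n_0$.
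\end{lemma}

\begin{proof}
The subspace $I^\circ$ is open in $I$, so $I\cap\mm^{n_0}\subset I^\circ$ for some $n_0\geq2$. If $w\in\mm^{n_0}$, then $I_w^\circ\subset I^\circ+\mm^{n_0}$, and hence $I\cap I_w^\circ=I^\circ$. So $I/I^\circ$ embeds in $I_w/I_w^\circ$. If this embedding is onto, then $I_w=I+\mm I_w+I_w\mm$. By induction, $I_w\subset I+\mm^n$ for all $n$. As $I$ is closed, this gives $w\in I$.
\end{proof}

\subsection{An ideal that simulates a machine}

\begin{lemma}\label{lem:machine}
There exist a closed ideal $I\subset\mm^2$ generated by finitely many polynomials, and a computable sequence of distinct monomials $w_n$, such that the set $\{n\mid w_n\in I\}$ is not recursive.
\end{lemma}

\begin{proof}
Take a deterministic one-tape Turing machine with undecidable halting problem, and let $\square$ be its blank symbol. We write a configuration as $\triangleright\,u\,q\,u'\,\triangleleft$, where $q$ is the state, $u$ and $u'$ are tape words, and the head reads the first letter of $u'$. The machine is described by the following finite set of rules, in which $z$ ranges over the tape symbols:
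\[
\begin{array}{ll}
qp\to p'q'&\text{for an instruction }(q,p)\mapsto(q',p',\text{right}),\\
zqp\to q'zp',\quad\triangleright\,qp\to\triangleright\,q'\square p'&\text{for an instruction }(q,p)\mapsto(q',p',\text{left}),\\
q\,\triangleleft\to q\,\square\,\triangleleft&\text{for each state }q.
\end{array}
\]
At most one rule applies to a given configuration, and no rule shortens it. Applying a rule backwards to a configuration also gives a configuration.

Consider the equivalence relation on words generated by the rules. By determinism, the class of a configuration $c$ consists of the configurations whose run meets the run of $c$. Lengths do not decrease along runs, so this class is finite if and only if the run of $c$ has bounded length.

Let $c_n$ be the initial configuration for the $n$-th input. The set of $n$ for which the run of $c_n$ is bounded is not recursive. Indeed, an unbounded run does not halt, and a bounded run can be followed until it halts or repeats.

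Number all the symbols used above, and encode the $j$-th one by $\xi\eta^j\xi$ for $j\geq1$. An occurrence of the code of a non-empty word inside the code of another word comes from an occurrence of the word itself, as one sees from the maximal blocks of $\eta$'s. So the encoded rules generate the same classes. Let $I$ be the closed ideal generated by the differences between the two sides of the encoded rules, and let $w_n$ be the code of $c_n$.

If the class of $w_n$ is infinite, then $w_n$ is congruent modulo $I$ to monomials of arbitrarily large degree. Hence $w_n\in I$. If the class is finite, then summing the coefficients of its monomials defines a continuous linear form on $\RR$. This form vanishes on $I$ and takes the value $1$ at $w_n$, so $w_n\notin I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:undecidable}]
Take $I$ and $(w_n)$ from Lemma~\ref{lem:machine}. After discarding finitely many terms, we may assume that every $w_n$ has degree at least the constant $n_0$ of Lemma~\ref{lem:nakayama}. Put $H=H(I)$, and let $\Gamma_n$ be the lattice given by Proposition~\ref{prop:realize} for the ideal $I_{w_n}$. Then $H^{(n)}=H(I_{w_n})$. If $w_n\in I$, we have $H^{(n)}=H$. If not, then $H^{(n)}$ has strictly more subgroups of index $2$ than $H$, by Proposition~\ref{prop:hom} and Lemma~\ref{lem:nakayama}. This proves (i) and (ii).

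Now let $d=4m$ with $m\geq3$, and write $A=\{s_{j,e}\mid j\in\mathbf{Z}/m,\ e\in\F^2\}$. For each $j$ and each ideal $J$, let $G_j(J)$ be the group $G(J)$ built from
\[
s_e=s_{j,e},\qquad A_x=\{s_{j+1,e}\mid e\in\F^2\},\qquad A_y=\{s_{j+2,e}\mid e\in\F^2\}.
\]
An element of $G_j(J)$ changes only the second indices of the letters $s_{j,e}$. The change depends only on those indices and on the sequence of first indices. So the groups $G_j(J)$ generate their direct product. Let $\rho$ be the automorphism of $W$ that adds $1$ to the first indices. It permutes the $G_j(J)$ cyclically and is equal to all its sections. We replace $H(J)$ by
\[
\tilde H(J)=W\cdot(G(J)\wr\langle\rho\rangle)=\tilde K\rtimes(\Lambda(J)\wr\C_m),\qquad\tilde K=W\cdot(\NN^2)^m.
\]
The constant translations and $\rho$ act transitively on $A$, so the local action is transitive. Proposition~\ref{prop:realize} holds for $\tilde H(J)$, with $B_+$ replaced by the union of $\{\rho\}$ and of its $m$ copies.

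Proposition~\ref{prop:hom} holds as well. The stabilizer of $o$ has a topologically finitely generated open pro-$2$ subgroup, so homomorphisms to $\F$ are continuous. The argument for the claim, applied to each of the $m$ factors, shows that the invariant characters of $\tilde K$ do not depend on $J$. Finally, we have
\[
\Hom(\Lambda(J)\wr\C_m,\F)=\Hom(\Lambda(J),\F)\times\Hom(\C_m,\F).
\]
The first paragraph of the proof thus applies to $\tilde H(I)$ and $\tilde H(I_{w_n})$.
\end{proof}

\end{document}
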